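# The geodesic Weyl calculus to all orders, for every ρ > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński, Latosiński and Siemssen gave an integral formula for the star product of the balanced geodesic Weyl quantization and expanded it formally to fourth order. For any torsion-free connection we give a new formula whose phase contains no curvature. It yields the expansion to all orders, with remainder in $\hbar^LS^{m_1+m_2-L(\rho-\delta)}_{\rho,\delta}$, and a Calderón–Vaillancourt theorem. Both hold whenever $0\le\delta\le\rho\le1$, $\rho>0$ and $\delta<1$. On curved manifolds, composition and $L^2$-boundedness in these classes were known for $\rho>1/3$ and $\delta<\rho$, by Safarov's theorem of 1997.

## 1. Introduction

### 1.1 Setting

Let $M$ be a $d$-dimensional manifold with a torsion-free connection, for example the Levi-Civita connection of a pseudo-Riemannian metric. Put $V=\mathbb R^d$, and let $\pi:P\to M$ be the bundle of frames $e:V\to T_xM$.

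For $\xi\in V$, let $H_\xi$ be the standard horizontal vector field on $P$, and let $e\oplus\xi$ be its time-one flow. Thus $e\oplus\xi$ is the parallel transport of $e$ along the geodesic with initial velocity $e\xi$. Repeated operations $\oplus$ are read from left to right. We write $H_1,\dots,H_d$ for the fields of the standard basis, and $H_I=H_{i_1}\cdots H_{i_k}$ for a word $I$ of length $|I|=k$.

A function on $T^*M$ is the same as a function $a(e,p)$ on $P\times V^*$ with $a(eg,p)=a(e,pg^{-1})$ for $g\in GL(V)$. Throughout,

$$0\le\delta\le\rho\le1,\qquad \rho>0,\qquad \delta<1. \tag{1.1}$$

We say that $a\in S^m=S^m_{\rho,\delta}$ if the seminorms

$$\|a\|_{m,k}=\max_{|I|+|\alpha|\le k}\ \sup_{e\in P_0,\ p}\ \langle p\rangle^{-m-\delta|I|+\rho|\alpha|}\,|H_I\partial_p^\alpha a(e,p)|$$

are finite for every $k$ and every compact $P_0\subset P$. These are Safarov's classes [Sa]. In estimates, the compact set on the right may be larger than the one on the left. Symbols may depend on $\hbar\in(0,1]$, with uniformly bounded seminorms.

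Fix a positive density, so that half-densities become functions. Use the exponential map to identify a neighbourhood of the zero section of $TM$ with a neighbourhood of the diagonal. On it choose a smooth $\kappa>0$ equal to $1$ on the diagonal, and a properly supported cutoff $\chi$ equal to $1$ near the diagonal. For $\tau\in[0,1]$ set

$$\operatorname{Op}(a)f(\pi e)=\int_V(\chi\kappa)(eu)\,\check a(e\oplus\tau u,u)\,f(\pi(e\oplus u))\,du, \tag{1.2}$$

where

$$\check a(e,u)=(2\pi\hbar)^{-d}\int a(e,p)\,\mathrm e^{-ip\cdot u/\hbar}\,dp .$$

The *balanced geodesic Weyl quantization* of [DLS] is the case $\tau=\frac12$, $\kappa=\Delta^{-1/2}$. Here $\Delta$ is the Van Vleck–Morette determinant and the density is the metric volume. Safarov's quantizations correspond to other weights $\kappa$.

We call an operator *residual* if it is properly supported and its kernel is $O(\hbar^\infty)$ in $C^\infty(M\times M)$.

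### 1.2 Previous results

The main theorem of [DLS] writes $a\star b$ as an oscillatory integral. Its phase is the Moyal phase plus a curvature term $2(w+u_1-u_2)\cdot p$. The expansion is computed through $\hbar^4$, without symbol estimates for the remainder. Andersson, Moser, Oancea, Paganini and Schmid [AMOPS] extend the construction to vector bundles and compute through $\hbar^3$. Formal star products on $T^*M$ to all orders appear in [BNW], and another integral formula appears in [KO].

The best analytic result I know is Safarov's [Sa]; see also [MS, Theorem 3.7]. For $\hbar=1$ and $\delta<\rho$, the operators compose, with a full asymptotic expansion, and are bounded on Sobolev spaces, provided one of the following holds:

- $\rho>1/2$;
- the connection is torsion-free and $\rho>1/3$;
- both curvature and torsion vanish.

Composition is also known when one factor has type $(1,0)$. The same three alternatives are the hypotheses of the recent papers [GR1, GR2]. In the second case, the gain recorded in [GR2, Theorem 2.6] for the first remainder is $\min\{\rho-\delta,(3\rho-1)/2\}$.

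For $\rho\le1/3$, McKeag and Safarov treat the special symbols $\sum c_j(x,p)\omega_j(|p|)$, with $c_j\in S^0_{1,0}$, on compact Riemannian manifolds. Their argument uses functions of the Laplacian. They note that the apparently bad terms cancel for these symbols, and they ask for a direct proof [MS, Corollary 4.6 and Remarks 3.8, 4.7].

### 1.3 New results

**Theorem A.** *Assume (1.1). Let $a_j\in S^{m_j}$ for $1\le j\le n$, and put $m=\sum m_j$. There is $c=a_1\star\dots\star a_n\in S^m$ such that $\operatorname{Op}(a_1)\cdots\operatorname{Op}(a_n)-\operatorname{Op}(c)$ is residual. It has the following properties.*

*(i) With $v\in V^n$ and $\eta\in(V^*)^n$,*

$$c(e,p)=\frac1{(2\pi\hbar)^{nd}}\iint \mathrm e^{-i\eta\cdot v/\hbar}\,\Lambda(e,v)\prod_{j=1}^n a_j\big(\phi_j(e,v),p+\eta_j\big)\,dv\,d\eta . \tag{1.3}$$

*The smooth function $\Lambda$ and the frames $\phi_j(e,v)\in P$ do not depend on the symbols, on $p$ or on $\hbar$. They satisfy $\Lambda(e,0)=1$ and $\phi_j(e,0)=e$.*

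*(ii) For every $L\ge0$,*

$$c-\sum_{r<L}\hbar^rC_r\in\hbar^LS^{m-L(\rho-\delta)},$$

*where*

$$C_r=\frac{(-i\,\partial_v\cdot\partial_\eta)^r}{r!}\Big[\Lambda\prod_j a_j(\phi_j,p+\eta_j)\Big]_{v=\eta=0}. \tag{1.4}$$

*Each $C_r$ is a finite sum of terms $f(e)\prod_jH_{I_j}\partial_p^{\alpha_j}a_j$ with $\sum|\alpha_j|=r$ and $\sum|I_j|\le r$. The coefficients $f$ do not depend on $p$.*

An operator determines its symbol modulo $\hbar^\infty S^{-\infty}$. So for the balanced quantization and $n=2$, the $C_r$ are the coefficients $(a\star b)_r$ defined in [DLS].

**Theorem B.** *Assume (1.1). There is $k=k(d,\rho,\delta)$ such that*

$$\|\operatorname{Op}(a)f\|_{L^2}\le C\|a\|_{0,k}\|f\|_{L^2}$$

*for all $a\in S^0$, all $\hbar\in(0,1]$ and all $f$ supported in a fixed compact set. For $\hbar=1$ and $a\in S^m$, the operator $\operatorname{Op}(a)$ maps $H^s_{\rm loc}$ continuously to $H^{s-m}_{\rm loc}$.*

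These theorems remove the restriction $\rho>1/3$, include the endpoint $\delta=\rho$, and give the Euclidean gain $\rho-\delta$ at every order. The range (1.1) is that of the Euclidean Calderón–Vaillancourt theorem [CV], except for the point $\rho=\delta=0$. There the operators are not pseudolocal, and we make no claim. Both theorems also hold on vector bundles (Remark 4.3).

The assumption on the torsion cannot be dropped.

**Proposition C.** *There is a connection with torsion on $\mathbb R^3$ with the following property. For $\hbar=1$, $\kappa=1$ and each $0<\rho<1/2$, some $a\in S^0_{\rho,0}$ is such that $\operatorname{Op}(a)^2$ is not of the form $\operatorname{Op}(c)$ plus a smoothing operator, with $c\in S^0_{\rho,\delta}$.*

### 1.4 The idea

The second-order coefficient in [DLS] contains the term $R^\beta{}_{\alpha\mu\nu}\,p_\beta\,\partial_p^\alpha\partial_p^\nu a\;\partial_p^\mu b$. Its apparent order is $m_1+m_2+1-3\rho$, which explains the threshold $1/3$. However, $R^\beta{}_{\alpha\mu\nu}p_\beta\partial_p^\alpha$ is a commutator of two horizontal derivatives. The true order is therefore at most $m_1+m_2-2(\rho-\delta)$.

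To use this at all orders, and in the remainder, we show that a small geodesic polygon becomes a Euclidean polygon when its sides are moved by transformations generated by the curvature (Proposition 3.4). This is an analogue of Legendre's theorem on small spherical triangles. For Lie groups and symmetric spaces, such factorizations belong to the method of Kashiwara–Vergne [KV] and Rouvière [Ro], from which I take the idea.

## 2. Preliminaries

Let $\theta$ and $\omega$ be the solder and connection forms on $P$, and let $R_e(\xi,\zeta)\in\operatorname{End}V$ be the curvature. For $E\in\operatorname{End}V$, let $E^\#$ be the vertical field generating $e\mapsto e\exp(tE)$. We use the standard identities for a torsion-free connection [KN, Chapter III]:

$$d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+\tfrac12R(\theta,\theta), \tag{2.1}$$

$$[H_\xi,H_\zeta]=-R(\xi,\zeta)^\#,\qquad [E^\#,H_\xi]=H_{E\xi},\qquad (e\oplus\xi)g=eg\oplus g^{-1}\xi, \tag{2.2}$$

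$$R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0. \tag{2.3}$$

Let $\mathcal D_k$ be the space of operators $\sum_{|I|\le k}f_IH_I$ with $f_I\in C^\infty(P)$. Then $\mathcal D_k\mathcal D_l\subset\mathcal D_{k+l}$. Put

$$\delta'=\max(\delta,1-\rho)<1 .$$

**Lemma 2.1.** *Let $D$ be a product, in any order, of $l$ smooth vector fields on $P$ and of operators in $\mathcal D_{j_1},\mathcal D_{j_2},\dots$ with $\sum j_i=j$. Then, locally uniformly on $P$,*

$$|D\partial_p^\alpha a|\le C\|a\|_{m,j+l+|\alpha|}\langle p\rangle^{m+\delta j+\delta'l-\rho|\alpha|}.$$

*Proof.* The fields $H_i$ and $E^\#$ span $TP$. By (2.2), $D$ is a sum of terms $fH_IE_1^\#\cdots E_s^\#$ with constant matrices $E_i$, where $s\le l$ and $|I|+s\le j+l$. Equivariance gives $E^\#a=-(pE)\cdot\partial_pa$. Hence $E_1^\#\cdots E_s^\#a$ is a linear combination of terms $p^\beta\partial_p^{\beta'}a$ with $|\beta|=|\beta'|\le s$. Finally, $\delta|I|+(1-\rho)s\le\delta j+\delta'l$. ∎

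In coordinates, (1.2) is therefore an oscillatory integral with an amplitude of type $(\rho,\delta')$, where $\rho>0$ and $\delta'<1$. Integration by parts in $u$ shows that $\operatorname{Op}(a)$ and its transpose act continuously on $C^\infty(M)$. The bounds are polynomial in $\hbar^{-1}$ and are controlled by seminorms of $a$. So the product of $\operatorname{Op}(a)$ with a residual operator is residual.

Integration by parts in $p$ gives

$$|u^\alpha\check a(e,u)|\le C\hbar^{|\alpha|-d}\|a\|_{m,|\alpha|}\qquad\text{if } m-\rho|\alpha|<-d, \tag{2.4}$$

and similar bounds for derivatives. So changing $\chi$ changes $\operatorname{Op}(a)$ by a residual operator.

Take an auxiliary Riemannian norm and $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. As $\varepsilon\to0$, the symbols $a\psi(\varepsilon|p|)$ are bounded in $S^m$ and converge to $a$ in $S^{m+1}$. It is therefore enough to prove our integral identities for symbols compactly supported in $p$.

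## 3. Flattening a geodesic polygon

Let $u=(u_1,\dots,u_n)\in V^n$ be small. By the implicit function theorem, the equation

$$\pi\big(e\oplus(-\tau w)\oplus u_1\oplus\dots\oplus u_n\big)=\pi\big(e\oplus(1-\tau)w\big) \tag{3.1}$$

defines a smooth function $w(e,u)=\sum u_j+O(|u|^2)$. It is the side that closes the polygon. The frame at parameter $\tau$ on the $j$-th side is

$$e_j(e,u)=e\oplus(-\tau w)\oplus u_1\oplus\dots\oplus u_{j-1}\oplus\tau u_j . \tag{3.2}$$

All our constructions are $GL(V)$-equivariant. They are thus defined over a neighbourhood of the zero section of $(TM)^{\oplus n}$, which we shrink when necessary.

### 3.1 Curvature monomials

For constant vectors put

$$R^{(k)}(\xi_1,\dots,\xi_k;\xi,\zeta)=H_{\xi_1}\cdots H_{\xi_k}\big(R(\xi,\zeta)\big).$$

Extend this pointwise and multilinearly to arguments depending on $(e,u)$. Differentiating (2.3) shows that each $R^{(k)}(\xi_1,\dots,\xi_k;\cdot,\cdot)$ also satisfies (2.3).

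Define *monomials* recursively. Each $u_j$ is a monomial. If $k\ge0$ and $Z_1,\dots,Z_k,X,Y,Z$ are monomials, then so is $R^{(k)}(Z_1,\dots,Z_k;X,Y)Z$.

Let $\mathcal T$ be the real span of the monomials. Let $\mathcal L$ be the real Lie algebra, under the pointwise commutator, generated by the functions $R^{(k)}(Z_1,\dots,Z_k;X,Y)$ with all arguments in $\mathcal T$. Both spaces are graded by degree in $u$, and $\mathcal L\mathcal T\subset\mathcal T$. A hat denotes the corresponding space of formal series.

The first lemma is a form of the known curvature expansion of the double exponential map; compare [Ga].

**Lemma 3.1.** *The Taylor series of $w$ in $u$ belongs to $\widehat{\mathcal T}$.*

*Proof.* Fix $e$. Let $\vartheta_\xi$ and $\varpi_\xi$ be the pull-backs of $\theta$ and $\omega$ under $\xi\mapsto e\oplus\xi$. Evaluate (2.1) on the surface $e\oplus t(\xi+s\zeta)$ at $s=0$. This gives $\vartheta_\xi\zeta=J(1)$ and $\varpi_\xi\zeta=K(1)$, where

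$$J'=\zeta+K\xi,\qquad K'=R_{e\oplus t\xi}(\xi,J),\qquad J(0)=0,\quad K(0)=0 .$$

Moreover,

$$R_{e\oplus t\xi}\sim\sum_k\frac{t^k}{k!}R^{(k)}_e(\xi,\dots,\xi;\cdot,\cdot).$$

Substitute series $\xi,\zeta\in\widehat{\mathcal T}$. They have no constant term, so the equations can be solved degree by degree. By induction, $\vartheta_\xi\zeta\in\widehat{\mathcal T}$ and $\varpi_\xi\zeta\in\widehat{\mathcal L}$. Since $\vartheta_\xi-1$ raises the degree, $\vartheta_\xi^{-1}$ also preserves $\widehat{\mathcal T}$.

A curve $(e\oplus\xi(t))g(t)$ is an integral curve of $H_\zeta$ exactly when

$$\xi'=\vartheta_\xi^{-1}(g\zeta),\qquad g'=-(\varpi_\xi\xi')\,g .$$

Let $\mathcal U$ be the unital associative algebra generated by $\mathcal L$. Suppose $\zeta,\xi(0)\in\widehat{\mathcal T}$ and $g(0)\in\widehat{\mathcal U}$. The same induction gives $\xi(t)\in\widehat{\mathcal T}$ and $g(t)\in\widehat{\mathcal U}$.

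Now write $e\oplus\zeta_0\oplus\dots\oplus\zeta_n=(e\oplus\Xi)g$. Repeating the last step shows that

$$\Xi(\zeta_0,\dots,\zeta_n)=\sum\zeta_i+O(|\zeta|^2)$$

lies in $\widehat{\mathcal T}$ whenever all $\zeta_i$ do. Equation (3.1) reads $(1-\tau)w=\Xi(-\tau w,u_1,\dots,u_n)$. Equivalently, $w=\sum u_j+F(w,u)$, where $F$ vanishes to second order and $F(\cdot,u)$ preserves $\widehat{\mathcal T}$. Iteration proves the lemma. ∎

The next lemma is the algebraic heart of the paper.

**Lemma 3.2.** $\mathcal L\mathcal T\subset\mathcal Lu_1+\dots+\mathcal Lu_n$.

*Proof.* We show that $BU\in\sum\mathcal Lu_j$ for all $B\in\mathcal L$, by induction on the degree of the monomial $U$. This is clear for $U=u_j$.

Otherwise $U=S(X,Y)Z$, where $S=R^{(k)}(Z_1,\dots,Z_k;\cdot,\cdot)$. By the Bianchi identity for $S$,

$$\begin{aligned}BU&=[B,S(X,Y)]Z+S(X,Y)BZ\\&=[B,S(X,Y)]Z-S(Y,BZ)X-S(BZ,X)Y .\end{aligned}$$

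Since $BZ\in\mathcal T$, the three endomorphisms in the last line belong to $\mathcal L$. They act on the monomials $Z$, $X$ and $Y$, which have smaller degree than $U$. ∎

### 3.2 Admissible families

Let $\phi(e,u)\in P$ be smooth near $u=0$, with $\phi(e,0)=e$. We call $\phi$ *admissible* if the Taylor expansion of its pull-back has the form

$$f(\phi(e,u))\sim\sum_\nu u^\nu(D_\nu f)(e),\qquad D_\nu\in\mathcal D_{|\nu|}\qquad(f\in C^\infty(P)). \tag{3.3}$$

This property depends only on the Taylor series of $\phi$. It is clearly preserved by a substitution $u=u(e,v)$ with $u(e,0)=0$.

**Lemma 3.3.**

*(a) If $\phi$ is admissible and $\xi(e,u)\in V$ vanishes at $u=0$, then $\phi\oplus\xi$ is admissible.*

*(b) If $A(e,u)$ has Taylor series in $\widehat{\mathcal L}$, then $e\exp A(e,u)$ is admissible.*

*Proof.* Part (a) follows from

$$f(\phi\oplus\xi)\sim\sum\frac1{k!}\,\xi^{i_1}\cdots\xi^{i_k}\,(H_{i_1}\cdots H_{i_k}f)(\phi).$$

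For (b), fix a basis $E_b$ of $\operatorname{End}V$. For a function $A=\sum A^bE_b$ on $P$, put $A^\#=\sum A^bE_b^\#$. For $k\ge2$, let $\mathfrak h_k$ be the $C^\infty(P)$-module of all $A$ with $A^\#\in\mathcal D_k$. By (2.2),

$$R(\xi,\zeta)\in\mathfrak h_2,\qquad (H_\xi A)^\#=[H_\xi,A^\#]+H_{A\xi}.$$

Hence $\mathcal D_l$, acting entrywise, maps $\mathfrak h_k$ to $\mathfrak h_{k+l}$. In particular, $R^{(k)}$ with constant arguments lies in $\mathfrak h_{k+2}$.

Set

$$\Pi(A_1,\dots,A_s)=\sum A_1^{b_1}\cdots A_s^{b_s}\,E_{b_1}^\#\cdots E_{b_s}^\# .$$

The Leibniz rule gives

$$\Pi(A_1,\dots,A_s)=A_1^\#\circ\Pi(A_2,\dots,A_s)-\sum_{i\ge2}\Pi\big(A_2,\dots,A_1^\#(A_i),\dots,A_s\big).$$

By induction on $s$, we have $\Pi(A_1,\dots,A_s)\in\mathcal D_{k_1+\dots+k_s}$ when $A_i\in\mathfrak h_{k_i}$. Since $[A,B]^\#=\Pi(A,B)-\Pi(B,A)$, also $[\mathfrak h_k,\mathfrak h_l]\subset\mathfrak h_{k+l}$.

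A generator $R^{(k)}(Z_1,\dots,Z_k;X,Y)$ of $\mathcal L$ has degree at least $k+2$, and its coefficients lie in $\mathfrak h_{k+2}$. It follows that every element of $\mathcal L$ homogeneous of degree $r$ has coefficients in $\mathfrak h_r$. Part (b) now follows from

$$f(e\exp A)\sim\sum_s\frac1{s!}\,\Pi(A,\dots,A)f(e).\qquad∎$$

**Proposition 3.4.** *There are smooth equivariant maps $G_j(e,u)\in GL(V)$ with $G_j(e,0)=1$ such that*

$$w=G_1u_1+\dots+G_nu_n \tag{3.4}$$

*and each family $e_jG_j^{-1}$ is admissible.*

*Proof.* We first construct $A_j\in\widehat{\mathcal L}$ with $w\sim\sum\exp(A_j)u_j$. Start with $A_j=0$. Suppose the identity holds in degrees less than $r$, where $r\ge2$. By Lemma 3.1, the error in degree $r$ belongs to $\mathcal T$. Every monomial of degree at least $2$ lies in $\mathcal L\mathcal T$. So by Lemma 3.2 this error equals $\sum B_ju_j$, with $B_j\in\mathcal L$ of degree $r-1$. Replacing $A_j$ by $A_j+B_j$ removes it and does not affect lower degrees.

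The series $A_j$ are tensorial. Borel's lemma on $(TM)^{\oplus n}$ realizes them by smooth equivariant functions, again denoted $A_j$. The error $\mathcal E=w-\sum\exp(A_j)u_j$ vanishes to infinite order at $u=0$. Put

$$G_j=\exp(A_j)+\int_0^1(\partial_{u_j}\mathcal E)(e,tu)\,dt .$$

Then (3.4) holds exactly, and $G_j$ has the same Taylor series as $\exp(A_j)$. By Lemma 3.3(b), $eG_j^{-1}$ is admissible. By (2.2),

$$e_jG_j^{-1}=(eG_j^{-1})\oplus(-\tau G_jw)\oplus G_ju_1\oplus\dots\oplus G_ju_{j-1}\oplus\tau G_ju_j .$$

This is admissible by Lemma 3.3(a). ∎

Each Taylor coefficient is obtained by a finite computation. For example, when $n=2$ one can take

$$G_1=1-\tfrac16R(u_1,u_2)+O(|u|^3),\qquad G_2=1-\tfrac13R(u_1,u_2)+O(|u|^3).$$

## 4. Proof of Theorem A

### 4.1 The integral formula

Let $\operatorname{Op}'$ be defined by (1.2) with a cutoff $\chi'$ of sufficiently small support, depending on $n$. We prove the exact identity

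$$\operatorname{Op}'(a_1)\cdots\operatorname{Op}'(a_n)=\operatorname{Op}(c), \tag{4.1}$$

with $c$ of the form (1.3). By Section 2, replacing $\operatorname{Op}'$ by $\operatorname{Op}$ on the left produces a residual error.

Iterate (1.2) from a frame $e'$. The result is an integral over $u_1,\dots,u_n$, in which $f$ is evaluated at $\pi(e'\oplus u_1\oplus\dots\oplus u_n)$. Write this point as $\pi(e'\oplus w)$, and use $w$ in place of $u_n$ as a variable. The product takes the form

$$f\mapsto\int\mathsf k(e',w)\,f(\pi(e'\oplus w))\,dw,$$

where

$$\mathsf k(e',w)=\int\Lambda_0\prod_j\check a_j(e'\oplus u_1\oplus\dots\oplus u_{j-1}\oplus\tau u_j,\,u_j)\,du_1\cdots du_{n-1}.$$

Here $\Lambda_0$ is the product of the $n$ weights $\chi'\kappa$ and $|\det\partial u_n/\partial w|$.

For small $\chi'$ we have $\chi=1$ on the support of $\mathsf k$. So (4.1) holds with

$$\check c(e,w)=(\mathsf k/\kappa)\big(e\oplus(-\tau w),w\big).$$

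By equivariance, this defines a function $c$ on $T^*M$. In the formula $c(e,p)=\int\check c(e,w)\mathrm e^{ip\cdot w/\hbar}dw$, return to the variables $u$, now with $e$ fixed. By (3.1) and (3.2),

$$c(e,p)=\int\Lambda_1(e,u)\,\mathrm e^{ip\cdot w(e,u)/\hbar}\prod_j\check a_j(e_j,u_j)\,du .$$

The function $\Lambda_1$ is smooth, is supported near $u=0$, and equals $1$ at $u=0$.

Now put

$$v_j=G_ju_j,\qquad \phi_j=e_jG_j^{-1}.$$

The map $u\mapsto v$ is a diffeomorphism near $0$ and is tangent to the identity. By (3.4), $w=\sum v_j$. Equivariance gives $\check a_j(e_j,u_j)=|\det G_j|\,\check a_j(\phi_j,v_j)$. Insert the definition of $\check a_j$, with momentum variable $p+\eta_j$. This gives (1.3) with

$$\Lambda=\Lambda_1\,\Big|\det\frac{\partial u}{\partial v}\Big|\prod_j|\det G_j| .$$

The families $\phi_j(e,v)$ are admissible by Proposition 3.4. Substituting (3.3) into (1.4) shows that $C_r$ has the form stated in Theorem A(ii).

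### 4.2 The amplitude

Put $N=\lceil1/\rho\rceil$.

**Lemma 4.1.** *Let $\phi$ be admissible and $a\in S^m$. Let each of $X_1,\dots,X_k$ be either a field $H_i$ acting on $e$ or a partial derivative in $v$. Then, locally uniformly in $e$ and for small $v$,*

$$\big|X_1\cdots X_k\,\partial_q^\alpha\,[a(\phi(e,v),q)]\big|\le C\|a\|_{m,Nk+|\alpha|}\,\langle q\rangle^{m+\delta k-\rho|\alpha|}\,\big(1+\langle q\rangle^\rho|v|\big)^{Nk}.$$

*Proof.* The map $\Phi(e,v)=(\phi(e,v),v)$ is a diffeomorphism near $v=0$. With $\tilde X=\Phi_*X$ we have

$$X_1\cdots X_k(a\circ\Phi)=(\tilde X_1\cdots\tilde X_ka)\circ\Phi .$$

On Taylor series in $v$, the pull-back $\Phi^*$ acts as $T=\sum v^\nu D_\nu$, with $D_0=1$ and $D_\nu\in\mathcal D_{|\nu|}$. The inverse $T^{-1}=\sum(1-T)^s$ has the same form.

If $X=H_i$, then $\tilde X=Y$ is a $v$-dependent vector field on $P$ with Taylor series $T^{-1}H_iT$. If $X=\partial_{v^i}$, then $\tilde X=\partial_{v^i}+Y$, where $Y$ is such a field with Taylor series $T^{-1}(\partial_{v^i}T)$. In both cases the coefficient of $v^\nu$ in $Y$ lies in $\mathcal D_{|\nu|+1}$. Taylor's formula therefore gives

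$$\partial_v^\beta Y=\sum_{|\nu|<N}v^\nu Y_{\beta\nu}+\sum_{|\nu|=N}v^\nu Z_{\beta\nu}(v),\qquad Y_{\beta\nu}\in\mathcal D_{|\beta|+|\nu|+1}, \tag{4.2}$$

where the $Z_{\beta\nu}(v)$ are smooth families of vector fields on $P$.

Since $a$ does not depend on $v$, the function $\tilde X_1\cdots\tilde X_ka$ is a sum of terms

$$(\partial_v^{\beta_1}Y_1)\cdots(\partial_v^{\beta_s}Y_s)\,a,\qquad \sum_i(|\beta_i|+1)=k .$$

Insert (4.2) and apply Lemma 2.1, writing $\lambda=\langle q\rangle$. Since $\delta\le\rho$, a factor from the first sum in (4.2) contributes

$$|v|^{|\nu|}\lambda^{\delta(|\beta|+|\nu|+1)}\le\lambda^{\delta(|\beta|+1)}(\lambda^\rho|v|)^{|\nu|}.$$

Since $N\rho\ge1$, a factor from the second sum contributes $|v|^N\lambda^{\delta'}\le(\lambda^\rho|v|)^N$. Each factor uses at most $N(|\beta|+1)$ derivatives of $a$. Multiplying these bounds proves the lemma. ∎

The exponent $Nk$ does not depend on $\alpha$. This is what allows us to remove the growth in $v$ by integrating by parts in the momenta.

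### 4.3 The remainder

The next proposition completes the proof of Theorem A. Its count of derivatives will be needed for Theorem B.

**Proposition 4.2.** *Define $c$ and $C_r$ by (1.3) and (1.4), with any admissible $\phi_j$ and any smooth $\Lambda$ supported sufficiently near $v=0$. Put $\bar m=\sum|m_j|$. There is an integer $\ell_0=\ell_0(d,\rho,\delta)$ such that, for all $k,L\ge0$,*

$$\Big\|c-\sum_{r<L}\hbar^rC_r\Big\|_{m-L(\rho-\delta),\,k}\le C\hbar^L\sum_{l_1+\dots+l_n\le\ell_0(k+L+n+\bar m)}\ \prod_j\|a_j\|_{m_j,l_j}. \tag{4.3}$$

*The constant $C$ is independent of $\hbar$ and of the symbols, and is locally uniform in the orders $m_j$.*

*Proof.* Put $d'=nd$ and

$$\mathcal I_h(F)=(2\pi h)^{-d'}\iint\mathrm e^{-i\eta\cdot v/h}F(v,\eta)\,dv\,d\eta .$$

Apply $H_I\partial_p^\alpha$ to (1.3), with $|I|+|\alpha|\le k$. The phase is independent of $(e,p)$, so the result is $\mathcal I_\hbar(F)$, where $F$ is the differentiated amplitude.

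Fix $(e,p)$, and set $\lambda=\langle p\rangle$ and $\mu=m+\delta|I|-\rho|\alpha|$. Split $F=F_0+F_1$ with $F_0=\psi(\eta/\lambda)F$. Here $\psi=1$ for $|\eta|\le\frac14$ and $\psi=0$ for $|\eta|\ge\frac12$. Below we suppress the products of seminorms and record only their total order $\sum l_j$.

*Large $\eta$.* On the support of $F_1$ we have $\langle p+\eta_j\rangle\le5|\eta|$. Lemma 2.1 and the chain rule give

$$|\Delta_v^sF_1|\le C|\eta|^{\bar m+k+2s\delta'} .$$

Let $s$ be the least integer with $2s(1-\delta')>2\bar m+2k+L+d'$. Integration by parts in $v$ gives

$$|\mathcal I_\hbar(F_1)|\le C\hbar^{2s-d'}\lambda^{\bar m+k+d'-2s(1-\delta')}\le C\hbar^L\lambda^{\mu-L(\rho-\delta)} .$$

The total order used is at most $k+2s$.

*Small $\eta$.* On the support of $F_0$, each $\langle p+\eta_j\rangle$ is comparable to $\lambda$. Lemma 4.1 gives

$$|\partial_v^\beta\partial_\eta^\gamma F_0|\le C\lambda^{\mu+\delta|\beta|-\rho|\gamma|}(1+\lambda^\rho|v|)^{N(k+|\beta|)}, \tag{4.4}$$

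with total order at most $N(k+|\beta|)+|\gamma|$.

For a test function $G$ we have $\mathcal I_{0+}(G)=G(0,0)$ and $\frac d{dh}\mathcal I_h(G)=\mathcal I_h(-i\partial_v\cdot\partial_\eta G)$. Taylor's formula in $h$ yields

$$\mathcal I_\hbar(F_0)=\sum_{r<L}\hbar^rH_I\partial_p^\alpha C_r+O\Big(\hbar^L\sup_{0<h\le1}\big|\mathcal I_h\big((\partial_v\cdot\partial_\eta)^LF_0\big)\big|\Big).$$

To estimate the supremum, put

$$G(y,z)=\big((\partial_v\cdot\partial_\eta)^LF_0\big)(h\lambda^{-\rho}y,\lambda^\rho z),\qquad J=N(k+L+2d').$$

Use (4.4), together with $h\le1$ and $\delta\le\rho$. For $|\beta|\le2d'$ and every $\gamma$,

$$|\partial_y^\beta\partial_z^\gamma G|\le C\lambda^{\mu-L(\rho-\delta)}\langle y\rangle^{J}.$$

After rescaling and integrating by parts, the integral in question equals

$$(2\pi)^{-d'}\iint\mathrm e^{-iy\cdot z}\langle y\rangle^{-2J}(1-\Delta_z)^J\Big[\langle z\rangle^{-2d'}(1-\Delta_y)^{d'}G\Big]\,dy\,dz .$$

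Since $J>d'$, this is $O(\lambda^{\mu-L(\rho-\delta)})$. The total order used is at most $3J+L$.

Both $k+2s$ and $3J+L$ are at most $\ell_0(k+L+n+\bar m)$ for a suitable $\ell_0(d,\rho,\delta)$. ∎

**Remark 4.3 (other quantizations and bundles).** Suppose an operator is given by (1.2) with data $\tau',\kappa'$ and a small cutoff, where $\kappa'$ is any smooth function. Its symbol with respect to $\tau,\kappa$ has the form (1.3), with $n=1$ and $\phi=e\oplus(\tau'-\tau)v$. This family is admissible. By Proposition 4.2, a change of quantization therefore acts continuously on $S^m$, uniformly in $\hbar$.

On vector bundles one inserts parallel transports into (1.2), as in [AMOPS]. In local trivializations these are smooth matrices independent of $p$. Each entry of the symbol of a product is then a finite sum of integrals (1.3), with the same $\phi_j$ and other amplitudes $\Lambda$. So Proposition 4.2 gives composition and the expansion in Theorem A(ii) for bundles. Theorem B applies entrywise, by the preceding paragraph.

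## 5. Proof of Theorem B

When $\delta=\rho$ the expansion gains nothing in order, so the usual square-root argument is unavailable. Instead we split a symbol into smoother pieces and apply (4.3) to a high power of each piece.

### 5.1 Reductions

We have $S^0_{\rho,\delta}\subset S^0_{\sigma,\sigma}$ for $\delta\le\sigma\le\rho$. So we may assume $0<\delta=\rho<1$.

Fix an integer $k_0>d/\rho$. By (2.4) and Schur's test, over compact sets and uniformly in $\hbar$,

$$\|\operatorname{Op}(a)-\operatorname{Op}'(a)\|\le C_{\chi'}\|a\|_{0,k_0},\qquad \|\operatorname{Op}(a)\|\le C\|a\|_{-d-1,k_0}. \tag{5.1}$$

Using a partition of unity and a small cutoff, we may work in a coordinate ball. We extend the connection from that ball to a torsion-free connection on a torus. So we may assume that $M$ is compact. We take all seminorms over one compact set $P_0$ with $\pi P_0=M$. By equivariance, other such sets give equivalent norms.

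By Remark 4.3 we may also choose the quantization. We use the kernel obtained by transporting the half-density $\check a(z,u)|dz\,du|^{1/2}$ under the map

$$(z,u)\mapsto\big(\exp_z(-u/2),\exp_z(u/2)\big),$$

with real symmetric cutoffs. This is the balanced quantization of [DLS]. It sends real symbols to symmetric operators on $C^\infty(M)$.

### 5.2 A decomposition of symbols

Put $N'=\lceil1/\min(\rho,1-\rho)\rceil$.

**Lemma 5.1.** *Let $\gamma\ge1$ be an integer. Every real $a\in S^m_{\rho,\rho}$ can be written as $\sum_{j\ge0}b_j$, with convergence in $\|\cdot\|_{m,0}$, where the $b_j$ are real symbols and*

$$\|b_j\|_{m,l}\le C_l\,2^{j(l-\gamma)}\|a\|_{m,N'\gamma}\qquad\text{for all } l\ge0 .$$

*The constants are locally uniform in $m$.*

*Proof.* We mollify along scaled vector fields and their brackets, in the spirit of [NSW].

*Rescaling.* Localize to a chart and decompose dyadically, $a=\sum_\lambda a_\lambda$, with $\lambda=1,2,4,\dots$. Put $f(x,q)=\lambda^{-m}a_\lambda(x,\lambda q)$ and $z=(x,q)$. The support of $f$ lies in a fixed compact set. For $\lambda>1$ it lies in a fixed annulus in $q$.

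Let $X_1,\dots,X_{2d}$ be the fields

$$\lambda^{-\rho}\big(\partial_{x^i}+\Gamma^k_{ij}q_k\partial_{q_j}\big),\qquad \lambda^{\rho-1}\partial_{q_i}.$$

The symbol estimates of order $l$ are equivalent to bounds on $\|X_If\|_\infty$ for words with $|I|\le l$, uniformly in $\lambda$. All constants below are independent of $\lambda$. Normalize $\|a\|_{m,N'\gamma}=1$.

Let $Y_1,\dots,Y_Q$ list the $X_i$ and their iterated brackets of length at most $N'$. A longer bracket is $\lambda^{-\sigma}$ times a fixed smooth field, with $\sigma\ge1$. It is therefore a combination of the $X_i$ with coefficients bounded in $C^\infty$ on compact sets. Hence

$$[Y_i,Y_r]=\sum_s c_{ir}^sY_s,$$

where the $Y_i$ and the $c_{ir}^s$ are bounded in $C^\infty$ on compact sets.

*Moving derivatives to the flow parameters.* For small $t\in\mathbb R^Q$, let $U(t)$ be pull-back by the time-one flow of $t\cdot Y$. Put $F(t,z)=U(t)f(z)$ and $Y_r(\sigma)=U(\sigma t)Y_rU(-\sigma t)$. Duhamel's formula and differentiation in $\sigma$ give

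$$\partial_{t_r}F=\int_0^1Y_r(\sigma)F\,d\sigma,\qquad \frac d{d\sigma}Y_r(\sigma)=\sum_{i,s}t_i\,\big(U(\sigma t)c_{ir}^s\big)\,Y_s(\sigma).$$

Solve the linear system on the right by its fundamental matrix. This gives $\partial_{t_r}F=\sum_sB_{rs}(t,z)Y_sF$, where $B=1+O(|t|)$ is bounded in $C^\infty$. For $|t|\le t_0$ we can invert $B$.

Each $Y_s$ commutes with $\partial_t$. By iteration,

$$X_IF=\mathcal Q_IF,$$

where $\mathcal Q_I$ is a differential operator in $t$ alone, of order at most $|I|$, with coefficients bounded in $C^\infty$.

*Mollifying.* Choose a real $\varphi\in C_c^\infty(\{|t|<t_0\})$ with integral $1$ and with vanishing moments of orders $1,\dots,\gamma-1$. Set

$$\varphi_j=2^{jQ}\varphi(2^j\,\cdot),\qquad \psi_0=\varphi_0,\qquad \psi_j=\varphi_j-\varphi_{j-1}\quad(j\ge1).$$

Put $f_j=\int F\psi_j\,dt$. Then $\sum f_j=f$.

Write $F=T+E$, where $T=\sum_{r<\gamma}(t\cdot Y)^rf/r!$. The coefficients of the polynomial $T$ are bounded, and $|E|\le C|t|^\gamma$. With $\mathcal Q_I^\top$ the transpose of $\mathcal Q_I$,

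$$X_If_j=\int(\mathcal Q_IT)\,\psi_j\,dt+\int E\;\mathcal Q_I^\top\psi_j\,dt .$$

For $j\ge1$, all moments of $\psi_j$ of order less than $\gamma$ vanish. The first integral is therefore $O(2^{-j\gamma})$. The second is $O(2^{j(|I|-\gamma)})$. For $j=0$ both are bounded.

If $t_0$ is small, the supports of the $f_j$ stay in the chart and in a slightly larger annulus (a ball for $\lambda=1$). Undo the scaling and sum over $\lambda$. The supports have bounded overlap, so this gives the required $b_j$. ∎

### 5.3 The power argument

Choose the parameters in the following order:

$$\gamma=3\ell_0+1,\qquad k=\max(N'\gamma,k_0),\qquad n\ge k\ \text{ a power of }2 .$$

Note that $k\ge d+1$. Choose $\chi'$ so that (4.1) holds for this $n$. For $s>0$ put

$$\mathsf M(s)=\sup\big\{\|\operatorname{Op}(a)\|_{L^2\to L^2}:\ 0<\hbar\le1,\ a\in S^{-s},\ \|a\|_{-s,k}\le1\big\}\in[0,\infty].$$

By (5.1), $\mathsf M(d+1)<\infty$. We claim that

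$$\mathsf M(s)\le C+C\,\mathsf M(ns)^{1/n}\qquad(0<ns\le d+1), \tag{5.2}$$

with $C$ independent of $s$.

It suffices to consider real $a$ with $\|a\|_{-s,k}\le1$. Decompose $a=\sum b_j$ by Lemma 5.1. By (4.1), $\operatorname{Op}'(b_j)^n=\operatorname{Op}(c_j)$ for a symbol $c_j\in S^{-ns}$. Apply (4.3) with $L=0$. The total order is at most $\ell_0(k+n+d+1)\le3\ell_0n$. Hence

$$\|c_j\|_{-ns,k}\le C\,2^{j(3\ell_0n-\gamma n)}=C\,2^{-jn}.$$

A symmetric operator $A$ on $C^\infty(M)$ satisfies $\|Af\|^2\le\|A^2f\|\,\|f\|$. Since $n$ is a power of $2$, it follows that

$$\|\operatorname{Op}'(b_j)\|\le\|\operatorname{Op}(c_j)\|^{1/n}\le C\,2^{-j}\,\mathsf M(ns)^{1/n}.$$

For smooth $f$ and $g$, the pairing $\langle\operatorname{Op}'(a)f,g\rangle$ is the integral of $a$ against a function rapidly decreasing in $p$. Thus $\operatorname{Op}'(a)=\sum\operatorname{Op}'(b_j)$ weakly on smooth functions. Summing over $j$ and using (5.1) proves (5.2).

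Choose $\mathsf M_*\ge\mathsf M(d+1)$ with $C+C\mathsf M_*^{1/n}\le\mathsf M_*$. By induction, $\mathsf M(s_i)\le\mathsf M_*$ for all $s_i=(d+1)n^{-i}$.

Now let $a\in S^0$ and $a_\varepsilon=a\psi(\varepsilon|p|)$. Since $a_\varepsilon$ has compact support,

$$\|\operatorname{Op}(a_\varepsilon)\|\le\mathsf M_*\lim_{i\to\infty}\|a_\varepsilon\|_{-s_i,k}=\mathsf M_*\|a_\varepsilon\|_{0,k}\le C\|a\|_{0,k}.$$

Letting $\varepsilon\to0$ proves the $L^2$ estimate.

Finally, $S^s_{1,0}$ is the usual symbol class and is contained in $S^s_{\rho,\delta}$. Composing with elliptic operators of type $(1,0)$ and using Theorem A gives the Sobolev statement. ∎

## 6. Proof of Proposition C

Give $\mathbb R^3$ the Heisenberg product

$$x*y=x+y+\big(0,0,\tfrac12(x_1y_2-x_2y_1)\big),$$

and take the connection for which left-invariant vector fields are parallel. In the left-invariant frame, a symbol $a(p)$ has zero horizontal derivatives. With a cutoff $\chi=\chi(u)$,

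$$\operatorname{Op}(a)f(x)=\int\chi(u)\check a(u)f(x*u)\,du .$$

Write $p'=(p_1,p_2)$. Choose a smooth $\psi$ with $\psi(t)=0$ for $t\le1$ and $\psi(t)=1$ for $t\ge2$. Set

$$a(p)=\psi(p_3)\,\mathrm e^{-\beta(p_3)|p'|^2},\qquad \beta(t)=\frac{i+t^{2\rho-1}}t .$$

Put $y=p_3^{\rho-1}p'$. Since $\rho<1/2$, differentiation gives

$$|\partial^\alpha a|\le C_\alpha\,p_3^{-\rho|\alpha|}\langle y\rangle^{2|\alpha|}\mathrm e^{-|y|^2}.$$

Also $\langle p\rangle\le Cp_3\langle y\rangle$ on the support of $a$. Hence $a\in S^0_{\rho,0}$.

The function $(1-\chi)\check a$ is Schwartz. So is its group convolution with a Schwartz function or with a compactly supported distribution. Any symbol of $\operatorname{Op}(a)^2$ therefore agrees, up to a function rapidly decreasing in $p$, with

$$c(p)=\big\langle\check a(u)\otimes\check a(v),\ \mathrm e^{ip\cdot(u*v)}\big\rangle .$$

Take $p=(0,0,\lambda)$ with $\lambda>2$, and write $\beta=\beta(\lambda)$. Integrating first in $v$ and $u_3$ gives

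$$c(0,0,\lambda)=\frac1{4\pi\beta}\int_{\mathbb R^2}\mathrm e^{-|u'|^2/(4\beta)}\,\mathrm e^{-\beta\lambda^2|u'|^2/4}\,du'=\frac1{1+\beta^2\lambda^2}=\frac{\lambda^{1-2\rho}}{2i+\lambda^{2\rho-1}} .$$

This is unbounded as $\lambda\to\infty$, so $\operatorname{Op}(a)^2$ has no symbol of order zero. ∎
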